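# Sampling without a Potential: The Query Complexity of Contractive Diffusions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Local error analysis treats the drift of the Langevin diffusion as a Lipschitz, contractive vector field, and yields samplers that make $\widetilde O(d^{1/2}/\varepsilon)$ queries. Recent samplers make only $d^{o(1)}$ queries, but they rely on the drift being a gradient. We determine what is possible without that structure. For a general contractive drift with constant condition number, sampling from the stationary distribution takes $\widetilde\Theta(d^{1/4}/\varepsilon^{1/2})$ drift evaluations. This holds for all $d^{-1/6}\le\varepsilon\le1/2$, with the error measured in total variation, $\sqrt{\mathsf{KL}}$, or $W_2$.

The lower bound applies to all adaptive randomized algorithms, so gradient structure cannot be dropped from subpolynomial sampling. The upper bound is attained by an explicit discretization. Its analysis rests on a new regularity theorem: the semigroup of a contractive diffusion, reversible or not, is holomorphic in a sector whose angle depends only on the condition number.

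## 1 Introduction

How many evaluations of its drift does it take to sample from the stationary distribution of a diffusion? We study this question for the SDE

$$\mathrm dX_t=b(X_t)\,\mathrm dt+\mathrm dB_t\tag{1.1}$$

on $\mathbb R^d$. The drift belongs to the class $\mathcal B_\kappa$ of vector fields satisfying

$$\|b(x)-b(y)\|\le\|x-y\|,\qquad\langle b(x)-b(y),x-y\rangle\le-\tfrac1\kappa\|x-y\|^2,\qquad\|b(0)\|\le\sqrt d.\tag{1.2}$$

The Lipschitz constant is normalized by rescaling, so $\kappa$ is the condition number. The last condition says that a reasonable starting point is known. The diffusion has a unique stationary distribution $\pi$. An algorithm may evaluate $b$ at points of its choice, and must output a point whose law is close to $\pi$.

When $b=-\frac12\nabla V$, this is the problem of sampling from a smooth, strongly log-concave density $\pi\propto e^{-V}$. In general the diffusion is non-reversible and there is no formula for the density of $\pi$. Examples include non-equilibrium steady states, noisy gradient play in strongly monotone games, and Langevin dynamics driven by a learned vector field.

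### 1.1 Strengths and weaknesses of existing samplers

**Local error analysis.** The classical approach discretizes (1.1) and bounds the weak and strong errors of one step [MT21]. For the randomized midpoint method [SL19, HBE20], this gives $\widetilde O(d^{1/2}/\varepsilon)$ queries in $W_2$. Altschuler and Chewi [AC24] extended the framework, and this rate, to the KL divergence. These results are stated for gradient drifts, but the one-step estimates behind them use only (1.2). We know of no published bound for $\mathcal B_\kappa$ with dimension dependence better than $d^{1/2}$.

**Samplers that use the potential.** For gradient drifts one can introduce momentum, apply a Metropolis filter, or condition on a noisy observation. Such tools have reduced the dimension dependence to $d^{1/3}$ [SL19], then to $d^{1/6}$ [CCLZ26a], and finally to $d^{o(1)}$ [Ope26, GYH+26]. They all use the identity $\pi\propto e^{-V}$, so they do not apply to a general diffusion.

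This leaves two questions. Is the gradient structure needed for subpolynomial sampling? If it is, what is the best rate that a general-purpose method can achieve?

### 1.2 The optimal rate for contractive diffusions

Our two main theorems answer both questions.

**Theorem 1.1 (Upper bound).** *Let $\kappa\ge1$ and $0<\varepsilon\le1$. There is an algorithm that, for every $b\in\mathcal B_\kappa$, makes*

$$\widetilde O\Big(\kappa^{9/4}\,\frac{d^{1/4}}{\varepsilon^{1/2}}+\kappa^3\Big)$$

*queries to $b$ and outputs a point whose law $\hat\pi$ satisfies $\mathsf{KL}(\hat\pi\,\|\,\pi)\le\varepsilon^2$ and $W_2(\hat\pi,\pi)\le\varepsilon$. It uses $\widetilde O(d)$ arithmetic operations per query.*

**Theorem 1.2 (Lower bound).** *For each integer $k\ge1$ there are $c_k,d_k>0$ such that the following holds for $d\ge d_k$ and $d^{-1/6}\le\varepsilon\le1/2$. Consider an adaptive randomized algorithm that makes at most $N$ queries. Suppose that its output law satisfies*

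$$\min\big\{\mathsf{TV}(\hat\pi,\pi),\ \sqrt{\mathsf{KL}(\hat\pi\,\|\,\pi)},\ W_2(\hat\pi,\pi)\big\}\le\varepsilon$$

*for every smooth $b\in\mathcal B_2$ with $\sup_x\|\nabla^jb(x)\|_{\rm op}\le1$ for $1\le j\le k$. Then*

$$N\ge\frac{c_k}{\log^2d}\,\frac{d^{1/4}}{\varepsilon^{1/2}}.$$

| Drift | Bound | Queries | Reference |
|---|---|---|---|
| Gradient | Upper (randomized midpoint) | $d^{1/2}/\varepsilon$ | [HBE20, AC24] |
| Gradient | Upper | $(d/\varepsilon)^{o(1)}$ | [Ope26, GYH+26] |
| Gradient | Lower ($\varepsilon=1/10$) | $\exp(\Omega(\log^{1/3}d))$ | [ZS26] |
| General | Upper | $d^{1/4}/\varepsilon^{1/2}$ | Theorem 1.1 |
| General | Lower ($\varepsilon\ge d^{-1/6}$) | $d^{1/4}/\varepsilon^{1/2}$ | Theorem 1.2 |

*Table 1. Query complexity in total variation at constant condition number, omitting logarithmic factors.*

**Interpretation of the upper bound.** In $d$ and $\varepsilon$, the rate is the square root of the randomized midpoint rate in [AC24], and it holds for a larger class of drifts. With step size $h$, the KL error of our scheme is $\widetilde O(\kappa h^4d)$. The scheme is therefore of second order although the drift is only Lipschitz.

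**Interpretation of the lower bound.** Non-reversible diffusions are polynomially harder to sample than reversible ones, already at condition number $2$. Bounds on higher derivatives in operator norm do not help. In particular, no analysis of a Langevin sampler that uses only (1.2) can improve on $d^{1/4}$.

**Limitations.** We do not determine the optimal dependence on $\kappa$, and our two bounds do not match for $\varepsilon\ll d^{-1/6}$. For gradient drifts, the algorithms of [Ope26, GYH+26] make asymptotically fewer queries than ours.

### 1.3 Techniques

**Measuring the local error in law.** One step of the diffusion requires the integral $\int_0^hb(X_t)\,\mathrm dt$. The integrand is as rough as Brownian motion, so quadrature with few nodes incurs a pathwise error of order $h^{3/2}\sqrt d$. However, the fluctuations caused by the Brownian bridge are centered given $(X_0,B_h)$. They change the *law* of the step by only $h^{5/2}\sqrt d$. It therefore suffices to integrate the conditional mean $t\mapsto\mathbb E[b(X_t)\mid X_0,B_h]$ accurately.

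**Analyticity without reversibility.** From a fixed starting point, this conditional mean can oscillate rapidly, because the drift can read the time from $\|X_t-X_0\|^2\approx td$. We show that this does not happen on average over $X_0\sim\pi$. The semigroup is holomorphic on $L^2(\pi)$ in a sector of half-angle $\arcsin(1/\kappa)$, and consequently the conditional mean is nearly analytic in $t$. A quadrature rule with $O(\kappa\log^2(1/h))$ nodes then suffices. The shifted chain rule converts the resulting local errors into a KL bound.

**Noise that cannot be cancelled.** Our hard drift contains a term $H(\mu+\sigma\phi(x))$. Here $H$ is a hidden matrix, $\mu$ is a hidden vector, and $\phi$ is a random field of frequency $\omega\approx1/\sigma$. The diffusion averages about $\omega^2$ independent values of $\phi$ per unit time, whereas an algorithm can average only $N$. For $N\ll\omega^2$, the algorithm is left with an excess covariance $(\sigma^2/N)HH^{\mathsf T}$. Compensating for it would require products with $H^{\mathsf T}$. A gradient oracle supplies such products because Hessians are symmetric, but a general drift oracle does not.

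### 1.4 Related work

That centered perturbations of a Gaussian have a second-order effect was used for Langevin discretizations in [KN24, SN25] and for stochastic gradients in [PW26]. The closest work to our upper bound is [CCLZ26a], which combines this principle with high-order quadrature. Our Lemma 3.4 is a variant of their Gaussian transport estimate. Their time regularity comes from smoothing the potential, which is unavailable here. Cancellation of quadrature errors at stationarity also appears, for Gibbs targets, in [CCLZ26b]. The simulation of general SDEs is proposed as a research direction in [CCRZ26].

For linear drifts, the sector of holomorphy is known [CFMP05]. Our quadrature rule is a randomly shifted version of the trapezoidal rule after a change of variables [TW14].

The lower bound of [CLW21] concerns pathwise approximation, and does not constrain algorithms that only match a law. Query lower bounds for log-concave sampling appear in [CDL+23, Ope26, ZS26]. As in those works, we condition a random instance on the transcript and test the output with an instance-dependent statistic. Gaussian fields built from tensor features also appear in [ZS26]. The rank inequality in Lemma 5.3 is that of [Vyb20].

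## 2 Preliminaries

We write $\gamma$ for a standard Gaussian measure and $P_t$ for the Markov kernel of (1.1). The symbols $c$, $C$, $\lesssim$ denote or hide universal constants. The Euler path from $x$ is

$$\bar X_t:=x+t\,b(x)+B_t,$$

and $\bar P_t$ is its kernel. By (1.2), solutions of (1.1) started at $x,y$ and driven by the same Brownian motion satisfy

$$\|X_t-Y_t\|\le e^{-t/\kappa}\|x-y\|,\qquad\|X_t-Y_t-(x-y)\|\le t\,\|x-y\|.\tag{2.1}$$

**Lemma 2.1 (Properties of the diffusion).** *Let $b\in\mathcal B_\kappa$ and $0<t\le1$.*

1. *Moments.* $\|b\|_{L^2(\pi)}^2\le\kappa d$ *and* $W_2^2(\delta_0,\pi)\lesssim\kappa^2d$.
2. *Euler error. If $X_0=x$, then* $\|X_t-\bar X_t\|_{L^2}\lesssim t^{3/2}\sqrt d+t^2\|b(x)\|$.
3. *Regularity.* $\mathsf{KL}(\delta_xP_t\,\|\,\delta_yP_t)\le2\|x-y\|^2/t$.
4. *Cross-regularity.* $\mathsf{KL}(\delta_x\bar P_t\,\|\,\delta_yP_t)\lesssim\|x-y\|^2/t+t^2d+t^3\|b(x)\|^2$.

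*Proof.* The drift has a unique zero $x_\star$, and $\|x_\star\|\le\kappa\sqrt d$. Itô's formula gives $\mathbb E_\pi\|X-x_\star\|^2\le\kappa d/2$, which proves the first item. The second follows from Grönwall's inequality.

For the third, the process $Y_s=X_s+(1-s/t)(y-x)$ starts at $y$ and ends at $X_t$. Its drift differs from $b(Y_s)$ by at most $2\|x-y\|/t$, so Girsanov's theorem and data processing give the bound. For the fourth, replace $X$ by $\bar X$. This adds at most $s\|b(x)\|+\|B_s\|$ to the difference of drifts. ∎

We use the shifted chain rule in the following form; see [AC24, §2].

**Theorem 2.2 (Shifted chain rule).** *For Markov kernels $P,Q$, probability measures $\mu,\mu',\nu$, and any coupling $\Gamma$ of $\mu$ and $\mu'$,*

$$\mathsf{KL}(\mu Q\,\|\,\nu P)\le\mathsf{KL}(\mu'\,\|\,\nu)+\int\mathsf{KL}(\delta_xQ\,\|\,\delta_{x'}P)\,\Gamma(\mathrm dx,\mathrm dx').$$

In §3 and §4 we assume that $b$ is smooth, with bounded derivatives of every positive order. No constant depends on these bounds, and the assumption is removed at the end of §4.

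## 3 Framework

This section constructs a one-step approximation whose law is accurate to order $h^{5/2}\sqrt d$, on average over a starting point drawn from $\pi$.

### 3.1 Holomorphy of the semigroup

**Theorem 3.1 (Sector of holomorphy).** *The semigroup $(P_t)_{t>0}$ extends to a holomorphic family of contractions on $L^2(\pi;\mathbb C)$ in the sector $|\arg z|<\arcsin(1/\kappa)$.*

The angle is optimal, as shown by the drift $b(x)=-e^{i\vartheta}x$ on $\mathbb C\cong\mathbb R^2$ with $\cos\vartheta=1/\kappa$. The proof views the passage of time as a shift of the driving noise. We use the Wiener chaos expansion and the Malliavin derivative [Nua06, Chapters 1–2].

*Proof.* Let $B$ be a two-sided Brownian motion. By (2.1), the solution started from $0$ at time $-T$ converges in $L^2$ as $T\to\infty$. The limit is a stationary solution with $X_t=X_0\circ\theta_t$, where $\theta_tB=B_{t+\cdot}-B_t$. Define $J_{s,t}$ by $\partial_tJ_{s,t}=\nabla b(X_t)J_{s,t}$ and $J_{s,s}=I$. By (1.2), for $s\le t$ and $\tau>0$,

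$$\|J_{s,t}\|_{\rm op}\le e^{-(t-s)/\kappa},\qquad\|J_{s-\tau,t}-J_{s,t}\|_{\rm op}=\|J_{s,t}(J_{s-\tau,s}-I)\|_{\rm op}\le\tau e^{-(t-s)/\kappa}.\tag{3.1}$$

Let $f\in C_b^\infty(\mathbb R^d;\mathbb C)$ and $F=f(X_0)$. Its Malliavin derivative is

$$D_sF=\mathbf 1_{\{s\le0\}}\,J_{s,0}^{\mathsf T}\nabla f(X_0).\tag{3.2}$$

This formula is standard for finite $T$. It passes to the limit by (3.1), dominated convergence, and the closedness of $D$.

Write $F=\sum_nI_n(f_n)$ with symmetric kernels $f_n$. Then $F\circ\theta_\tau=\sum_nI_n(S^{\otimes n}f_n)$, where $S\varphi=\varphi(\cdot-\tau)$ is unitary. We telescope:

$$S^{\otimes n}-I=\sum_{j=1}^nS^{\otimes(j-1)}\otimes(S-I)\otimes I^{\otimes(n-j)}.$$

In the $j$-th term, fix the $j$-th time variable and apply Cauchy–Schwarz in the others. By symmetry of $f_n$,

$$|\langle(S^{\otimes n}-I)f_n,f_n\rangle|\le n\int_{\mathbb R}\|f_n(s-\tau,\cdot)-f_n(s,\cdot)\|\,\|f_n(s,\cdot)\|\,\mathrm ds.$$

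Multiply by $n!$, sum over $n$, and apply Cauchy–Schwarz to the sum. Since $D_sF=\sum_nnI_{n-1}(f_n(s,\cdot))$, we obtain

$$|\langle P_\tau f-f,f\rangle_{L^2(\pi)}|\le\int_{\mathbb R}\|D_{s-\tau}F-D_sF\|_{L^2}\,\|D_sF\|_{L^2}\,\mathrm ds\le\frac{\kappa\tau}2\,\|\nabla f\|_{L^2(\pi)}^2.$$

The last step uses (3.1) and (3.2); the integrand vanishes for $s>0$.

Let $L=\frac12\Delta+b\cdot\nabla$ be the generator. Stationarity gives $\operatorname{Re}\langle-Lf,f\rangle=\frac12\|\nabla f\|_{L^2(\pi)}^2$. Dividing by $\tau$ and letting $\tau\to0$ therefore yields

$$|\langle Lf,f\rangle|\le\kappa\operatorname{Re}\langle-Lf,f\rangle.$$

The space $C_b^\infty$ is dense, lies in the domain of $L$, and is invariant under $P_t$. It is thus a core, and the inequality holds on the whole domain. Hence $-L$ is m-sectorial with vertex $0$ and half-angle $\arccos(1/\kappa)$. For such an operator, $L$ generates a holomorphic contraction semigroup on the sector with the complementary half-angle [Kat76, Theorem IX.1.24]. ∎

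### 3.2 Time regularity of the conditional mean

Fix $0<t\le1/\kappa$. Let $X_0\sim\pi$, and let $\bar X$ be the Euler path from $X_0$. By Lemma 2.1,

$$\|X_s-\bar X_s\|_{L^2}\lesssim t^{3/2}\sqrt d\qquad\text{for }s\le t.\tag{3.3}$$

For $u\in(0,1)$, define an element of $\mathcal H:=L^2(\pi\otimes\gamma;\mathbb C^d)$ by

$$\Psi(u)(x,g):=\mathbb E\big[b(\bar X_{ut})\,\big|\,X_0=x,\ B_t=\sqrt t\,g\big].\tag{3.4}$$

The map $\Psi$ is continuous, and $\|\Psi(u)\|_{\mathcal H}\lesssim\sqrt{\kappa d}$. For $u_0\in(0,1)$, let $\mathbb D(u_0)\subset\mathbb C$ be the open disc with center $u_0$ and radius $\min\{u_0,1-u_0\}/(8\kappa)$.

**Lemma 3.2 (Holomorphic approximation).** *For each $u_0\in(0,1)$ there is a holomorphic map $\widetilde\Psi:\mathbb D(u_0)\to\mathcal H$, bounded by $\sqrt{\kappa d}$, such that $\|\widetilde\Psi(u)-\Psi(u)\|_{\mathcal H}\lesssim t^{3/2}\sqrt d$ for all real $u\in\mathbb D(u_0)$.*

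*Proof.* Let $m=\min\{u_0,1-u_0\}$ and $s=u_0-m/4$. Every $u\in\mathbb D(u_0)$ satisfies

$$|\arg(u-s)|<\arcsin\frac1{2\kappa},\qquad|u|^2<\Big(u_0+\frac m8\Big)^2\le s\,(u_0+m)\le s.\tag{3.5}$$

Define the contraction $R:L^2(\pi;\mathbb C^d)\to\mathcal H$ by

$$Rf(x,g):=\mathbb E\big[f(X_{st})\,\big|\,X_0=x,\ B_{st}=\sqrt{st}\,g\big].$$

Let $T_\rho$ be the Mehler operator in the variable $g$, which multiplies Hermite polynomials of degree $n$ by $\rho^n$. It is a holomorphic family of contractions on $\mathcal H$ for $|\rho|<1$. Set

$$\widetilde\Psi(u):=T_{u/\sqrt s}\,R\,P_{(u-s)t}\,b.$$

By (3.5) and Theorem 3.1, this map is holomorphic and bounded by $\|b\|_{L^2(\pi)}$.

Now let $u$ be real and put $\rho=u/\sqrt s$. Take independent standard Gaussians $G,G'$. Construct a Brownian motion with $B_{st}=\sqrt{st}\,(\rho G+\sqrt{1-\rho^2}\,G')$, whose bridge on $[0,st]$ and later increments are independent of $(G,G')$. The Markov property and Mehler's formula give

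$$\widetilde\Psi(u)(X_0,G)=\mathbb E[b(X_{ut})\mid X_0,G].$$

Moreover, $\operatorname{Cov}(B_{ut},G)=u\sqrt t\,I$. Thus $(B_{ut},G)$ has the same law as $(B_{ut},B_t/\sqrt t)$, and

$$\Psi(u)(X_0,G)=\mathbb E[b(\bar X_{ut})\mid X_0,G].$$

The claim follows from Jensen's inequality and (3.3). ∎

### 3.3 Quadrature

The discs $\mathbb D(u_0)$ shrink near $0$ and $1$, so the nodes should accumulate there. Let $\varsigma(v)=1/(1+e^{-v})$. Given an integer $\ell\ge2$ and a shift $U\in[0,1]$, define a positive measure on $(0,1)$ by

$$w:=\eta\sum_{j\in\mathbb Z:\ |v_j|\le\ell}\varsigma'(v_j)\,\delta_{\varsigma(v_j)},\qquad v_j:=\eta\,(j+U),\qquad\eta:=\frac{c_0}{\kappa\ell},\tag{3.6}$$

where $c_0$ is a small universal constant. This measure has $O(\kappa\ell^2)$ atoms and mass at most $2$. If $U$ is uniform, then $\mathbb Ew$ is Lebesgue measure on $I_\ell:=[\varsigma(-\ell),\varsigma(\ell)]$.

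**Lemma 3.3 (Quadrature error).** *Let $\Psi$ be a continuous map from $(0,1)$ to a complex Hilbert space, bounded by $M$. Suppose that each disc $\mathbb D(u_0)$ carries a holomorphic map that is bounded by $M$ and is within $\xi$ of $\Psi$ at real points. Then, for every $U$,*

$$\Big\|\int\Psi\,\mathrm dw-\int_0^1\Psi(u)\,\mathrm du\Big\|\lesssim\xi+Me^{-\ell}.$$

The proof is in §A.1. Taking $\Psi\equiv1$ shows that $w$ has mass $1+O(e^{-\ell})$.

### 3.4 One-step accuracy in law

The next lemma lets us average over the Brownian bridge. Its proof is in §A.2.

**Lemma 3.4 (Second-order Gaussian estimate).** *Let $G\in\mathbb R^d$ and $Z\in\mathbb R^n$ be independent standard Gaussians. Let $A:\mathbb R^{d+n}\to\mathbb R^d$ be $C^1$ and $\lambda$-Lipschitz with $\lambda\le1/2$, and set $\bar A(g)=\mathbb EA(g,Z)$. Then*

$$W_2\big(\operatorname{law}(G+A(G,Z)),\ \operatorname{law}(G+\bar A(G))\big)\le4\lambda^2\sqrt d.$$

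Fix a step size $h\le1/(4\kappa)$. Take $\ell=\lceil3\log(1/h)\rceil$ and a uniform shift $U$ independent of $B$. For $t\le h$ and a starting point $x$, set

$$\tilde X_t:=x+B_t+t\int b(\bar X_{ut})\,w(\mathrm du),\tag{3.7}$$

and let $\tilde P_t$ be the corresponding kernel.

**Theorem 3.5 (One-step accuracy).** *For all $0<t\le h$,*

$$\int W_2^2(\delta_x\tilde P_t,\delta_xP_t)\,\pi(\mathrm dx)\lesssim h^5d.$$

*Proof.* By convexity of $W_2^2$, we may fix $U$. Let $G=B_t/\sqrt t$. For a positive measure $q$ on $(0,1)$ of mass at most $2$, define

$$Y_q:=x+B_t+t\int b(\bar X_{ut})\,q(\mathrm du),\qquad\bar Y_q:=\mathbb E[Y_q\mid G]=x+B_t+t\int\Psi(u)(x,G)\,q(\mathrm du).$$

Suppose first that $q$ has finite support. Each relevant $B_{ut}$ is then a linear function, of norm at most $\sqrt t$, of a finite-dimensional standard Gaussian $(G,Z)$. Hence $(Y_q-x)/\sqrt t=G+A(G,Z)$, where $A$ is $2t$-Lipschitz. Lemma 3.4 gives, for every $x$,

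$$W_2(\operatorname{law}Y_q,\operatorname{law}\bar Y_q)\le16\,t^{5/2}\sqrt d.\tag{3.8}$$

By $L^2$ convergence of Riemann sums, (3.8) also holds when $q$ is Lebesgue measure.

We now compare, in order, $\tilde X_t=Y_w$, $\bar Y_w$, $\bar Y_{\rm Leb}$, $Y_{\rm Leb}$, and $X_t$. The first and third comparisons are (3.8). For the second, Lemmas 3.2 and 3.3 give

$$\|\bar Y_w-\bar Y_{\rm Leb}\|_{\mathcal H}\lesssim t\,\big(t^{3/2}\sqrt d+h^3\sqrt{\kappa d}\big)\lesssim h^{5/2}\sqrt d.$$

For the last, $\|Y_{\rm Leb}-X_t\|\le\int_0^t\|\bar X_s-X_s\|\,\mathrm ds$, and (3.3) applies. ∎

## 4 Upper bound: proof of Theorem 1.1

### 4.1 The discretization and its local errors

The approximation (3.7) has the required accuracy in law. To improve its mean, we add a randomized midpoint correction. Let $U'$ be uniform on $[0,1]$ and independent of $(B,U)$. One step from $x$ is

$$\Phi_h(x):=\tilde X_h+h\,\big\{b(\tilde X_{U'h})-b(\bar X_{U'h})\big\}.\tag{4.1}$$

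It uses $O(\kappa\log^2(1/h))$ values of $b$ and of $B$. Let $\hat P_h$ denote its kernel.

**Lemma 4.1 (Local errors).** *Let $h\le c/\kappa$ for a sufficiently small $c$. Define*

$$\mathcal E_{\rm strong}(x):=W_2(\delta_x\hat P_h,\delta_xP_h),\qquad\mathcal E_{\rm weak}(x):=\|\mathbb E\Phi_h(x)-\mathbb E[X_h\mid X_0=x]\|.$$

*Then the following hold, where $\Phi_h(x)$ and $\Phi_h(y)$ use the same randomness.*

1. *Strong error.* $\|\mathcal E_{\rm strong}\|_{L^2(\pi)}\lesssim h^{5/2}\sqrt d$.
2. *Weak error.* $\|\mathcal E_{\rm weak}\|_{L^2(\pi)}\lesssim h^{7/2}\sqrt d$.
3. *Coupling.* $\|\Phi_h(x)-\Phi_h(y)-(x-y)\|\lesssim h\,\|x-y\|$.
4. *Contraction.* $\mathbb E\|\Phi_h(x)-\Phi_h(y)\|^2\le(1-h/\kappa)\,\|x-y\|^2$.

*Proof.* Since $w$ has mass $1+O(h^3)$,

$$\tilde X_t-\bar X_t=t\int\{b(\bar X_{ut})-b(x)\}\,w(\mathrm du)+O(h^4)\,b(x).$$

For $x\sim\pi$, this has $L^2$ norm $O(h^{3/2}\sqrt d)$. The correction in (4.1) therefore has norm $O(h^{5/2}\sqrt d)$, and the first item follows from Theorem 3.5.

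Averaging (4.1) over all its randomness gives

$$\mathbb E\Phi_h(x)=x+\int_0^h\mathbb Eb(\tilde X_t)\,\mathrm dt-h\int_{(0,1)\setminus I_\ell}\mathbb Eb(\bar X_{uh})\,\mathrm du.\tag{4.2}$$

The set $(0,1)\setminus I_\ell$ has length at most $2h^3$, so the last term is $O(h^4\sqrt{\kappa d})=O(h^{7/2}\sqrt d)$ in $L^2(\pi)$. Also, $\|\mathbb Eb(\tilde X_t)-\mathbb Eb(X_t)\|\le W_2(\delta_x\tilde P_t,\delta_xP_t)$. The second item now follows from Theorem 3.5.

Each of the maps $x\mapsto\bar X_t$, $x\mapsto\tilde X_t$, and $\Phi_h$ is the identity plus an $O(h)$-Lipschitz map. This proves the third item. Together with (1.2), it also gives

$$\big\langle x-y,\ b(\tilde X_t(x))-b(\tilde X_t(y))\big\rangle\le(-1/\kappa+Ch)\,\|x-y\|^2.$$

Expand the square and use (4.2) for the cross term. This yields $\mathbb E\|\Phi_h(x)-\Phi_h(y)\|^2\le(1-2h/\kappa+Ch^2)\|x-y\|^2$, which proves the fourth item. ∎

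### 4.2 Evolution in Wasserstein distance

The local errors are known only under $\pi$. We therefore run the usual mean-square argument with the errors evaluated along the stationary process.

**Lemma 4.2 (Distance recursion).** *Let $h\le c/\kappa$, and let $(X,\hat X)$ be a square-integrable pair with $X\sim\pi$. There are $X^+,\hat X^+$ whose conditional laws given $(X,\hat X)$ are $\delta_XP_h$ and $\delta_{\hat X}\hat P_h$, such that*

$$\mathbb E\|\hat X^+-X^+\|^2\le\Big(1-\frac h{2\kappa}\Big)\,\mathbb E\|\hat X-X\|^2+Ch^5d.$$

*Proof.* Draw $\Phi_h$ independently of $(X,\hat X)$ and put $\hat X^+=\Phi_h(\hat X)$. Given $X$, couple $X^+\sim\delta_XP_h$ optimally with $\Phi_h(X)$. Write

$$\hat X^+-X^+=\{\Phi_h(\hat X)-\Phi_h(X)\}+\{\Phi_h(X)-X^+\},$$

and let $D=\|\hat X-X\|_{L^2}$. In the cross term, split the first bracket into $\hat X-X$ and a remainder of norm $O(hD)$. Lemma 4.1 gives

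$$\mathbb E\|\hat X^+-X^+\|^2\le(1-h/\kappa)D^2+CDh^{7/2}\sqrt d+Ch^5d.$$

The middle term is at most $hD^2/(2\kappa)+C\kappa h^6d$, and $\kappa h\le1$. ∎

### 4.3 Construction of the auxiliary process

The algorithm ends with steps of decreasing size, so that cross-regularity is needed only for one very short Euler step. Let $h\le c/\kappa$ be a power of $1/2$, and define $K$ by $2^{-K}=h^2$. Put $\tau_k=2^{-k-1}$ for $0\le k<K$, and $\tau_K=h^2$.

1. Starting from $0$, apply $\hat P_h$ for $\lceil(2\kappa/h)\log(\kappa/h^4)\rceil$ steps. Call the resulting law $\hat\mu_0$.
2. For $k=0,\dots,K-1$, cover time $\tau_k$ using steps (4.1) of size $\min\{h,\tau_k\}$. Call this kernel $Q_k$, and set $\hat\mu_{k+1}=\hat\mu_kQ_k$.
3. Take one Euler step of size $\tau_K$. The output has law $\hat\pi=\hat\mu_K\bar P_{\tau_K}$.

Iterate Lemma 4.2, first along the whole run and then along one block with a common starting point drawn from $\pi$. This gives

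$$W_2^2(\hat\mu_k,\pi)\lesssim\kappa h^4d,\qquad\int W_2^2(\delta_xQ_k,\delta_xP_{\tau_k})\,\pi(\mathrm dx)\lesssim\tau_kh^4d.\tag{4.3}$$

Define auxiliary laws $\nu_0':=\pi$ and $\nu_{k+1}':=\hat\mu_kP_{\tau_k}$ for $k<K$. Let $\Delta_k:=W_2(\hat\mu_k,\nu_k')$.

**Lemma 4.3 (Distance to the auxiliary process).** *We have $\Delta_0^2\lesssim\kappa h^4d$, and $\Delta_{k+1}^2\lesssim(\tau_k+\kappa\tau_k^2)\,h^4d$ for $k<K$.*

*Proof.* The first bound is in (4.3). By (2.1) and the coupling bound in Lemma 4.1, both $P_{\tau_k}$ and $Q_k$ are realized by random maps equal to the identity plus an $O(\tau_k)$-Lipschitz map. Since $W_2$ is unchanged by a common translation,

$$W_2(\delta_xQ_k,\delta_xP_{\tau_k})\le W_2(\delta_yQ_k,\delta_yP_{\tau_k})+C\tau_k\|x-y\|.$$

Square this, integrate against an optimal coupling of $x\sim\hat\mu_k$ and $y\sim\pi$, and apply (4.3). ∎

### 4.4 Putting the pieces together

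*Proof of Theorem 1.1.* Apply Theorem 2.2 with $(\mu,\mu',\nu)=(\hat\mu_k,\nu_k',\pi)$ and an optimal coupling. By Lemma 2.1,

$$\mathsf{KL}(\nu_{k+1}'\,\|\,\pi)\le\mathsf{KL}(\nu_k'\,\|\,\pi)+2\Delta_k^2/\tau_k\qquad(k<K),$$

$$\mathsf{KL}(\hat\pi\,\|\,\pi)\le\mathsf{KL}(\nu_K'\,\|\,\pi)+C\big(\Delta_K^2/\tau_K+h^4d+h^6\|b\|_{L^2(\hat\mu_K)}^2\big).$$

By (4.3), $\|b\|_{L^2(\hat\mu_K)}^2\lesssim\kappa d$. Summing, and using Lemma 4.3 with $\tau_{k+1}\ge\tau_k/2$, we find

$$\mathsf{KL}(\hat\pi\,\|\,\pi)\lesssim\big(\kappa+\log(1/h)\big)\,h^4d.$$

Likewise, (4.3), (2.1), and the Euler error bound give $W_2^2(\hat\pi,\pi)\lesssim\kappa h^4d$. Both errors are at most $\varepsilon^2$ for a choice of $h$ with $1/h=\widetilde O(\kappa+(\kappa d/\varepsilon^2)^{1/4})$. The number of queries is $O(\kappa^2h^{-1}\log^3(1/h))$, as claimed.

It remains to remove the smoothness assumption. Mollify $b$ and add a constant to restore its value at $0$. This gives smooth drifts in $\mathcal B_\kappa$ that converge uniformly to $b$. Their stationary laws converge in $W_2$ by synchronous coupling, and the outputs of the algorithm converge almost surely. The bounds pass to the limit because $\mathsf{KL}$ and $W_2$ are jointly lower semicontinuous under weak convergence. ∎

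## 5 Lower bound: proof of Theorem 1.2

In this section, constants may depend on $k$, and $d$ is sufficiently large. Let $n=\lfloor d/2\rfloor$ and write points as $(x,y)\in\mathbb R^n\times\mathbb R^n$. If $d$ is odd, the remaining coordinate is an independent Ornstein–Uhlenbeck process with rate $3/4$ and plays no role. We use standard Gaussian estimates from [Ver18].

### 5.1 Construction of the hard instance

For a small constant $c_1>0$, set

$$\omega:=\Big(\frac{\sqrt n}\varepsilon\Big)^{1/4},\qquad\sigma:=\frac{c_1}{\omega\sqrt{\log n}}.\tag{5.1}$$

The assumption $d^{-1/6}\le\varepsilon\le1/2$ gives $1\le\omega\lesssim n^{1/6}$. Define unit vectors

$$\psi(x):=\bigotimes_{i=1}^n\Big(\cos\frac{\omega x_i}{\sqrt n},\ \sin\frac{\omega x_i}{\sqrt n}\Big)\in\mathbb R^{2^n}.$$

Let $\phi_i(x)=\psi(x)^{\mathsf T}A_i\psi(x)$ for $1\le i\le n$, where the matrices $A_i$ have independent standard Gaussian entries. The coordinates of $\phi$ are independent stationary Gaussian fields with covariance

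$$\mathcal K(x-x')=\langle\psi(x),\psi(x')\rangle^2=\prod_{i=1}^n\cos^2\frac{\omega(x_i-x_i')}{\sqrt n}.$$

Independently, draw $\mu\sim\mathcal N(0,I_n)$ and an $n\times n$ matrix $H$ with independent $\mathcal N(0,1/n)$ entries. The drift is

$$b(x,y):=\tfrac34\big(-x,\ -y+H(\mu+\sigma\phi(x))\big).\tag{5.2}$$

**Lemma 5.1 (Admissibility).** *If $c_1$ is small enough, then with probability $1-O(1/n)$ the drift (5.2) belongs to $\mathcal B_2$ and satisfies $\sup\|\nabla^jb\|_{\rm op}\le1$ for $1\le j\le k$.*

The proof is in §A.3.

### 5.2 The stationary distribution

For every realization of the instance, the stationary solution is explicit. The process $(x_t)$ is a stationary Ornstein–Uhlenbeck process with rate $3/4$, and

$$y_0=H\mu+H\zeta_\star+\xi_0,\qquad\zeta_\star:=\frac{3\sigma}4\int_{-\infty}^0e^{3t/4}\phi(x_t)\,\mathrm dt,$$

where $\xi_0\sim\mathcal N(0,\frac23I)$ is independent of $(x_t)$ and of the instance. To treat all three error metrics together, we add an independent vector $\xi_1\sim\mathcal N(0,\frac13I)$.

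**Lemma 5.2 (The diffusion averages out the field).** *Let $z_\star=y_0+\xi_1-H\mu$. Averaging over the instance,*

$$\mathsf{TV}\big(\operatorname{law}(H,z_\star),\ \operatorname{law}(H)\otimes\gamma\big)\le\varepsilon/8.$$

*Proof.* Given $(x_t)$ and $H$, the vector $\zeta_\star$ has law $\mathcal N(0,v_\star I)$, where

$$v_\star=\frac{9\sigma^2}{16}\int_{-\infty}^0\int_{-\infty}^0e^{3(s+t)/4}\,\mathcal K(x_s-x_t)\,\mathrm ds\,\mathrm dt.$$

The coordinates of $x_s-x_t$ are independent centered Gaussians with variance $V=\frac43(1-e^{-3|s-t|/4})$. Since $\omega^2\le n$,

$$\mathbb E\mathcal K(x_s-x_t)=\Big(\frac{1+e^{-2\omega^2V/n}}2\Big)^n\le\exp\big(-c\,\omega^2\min\{|s-t|,1\}\big).$$

Hence $\mathbb Ev_\star\lesssim\sigma^2/\omega^2$.

Given $(x_t)$ and $H$, we have $z_\star\sim\mathcal N(0,I+v_\star HH^{\mathsf T})$. By Pinsker's inequality, this law is within $v_\star\|HH^{\mathsf T}\|_{\rm HS}$ of $\gamma$ in total variation. Finally, $v_\star$ is independent of $H$, and $\mathbb E\|HH^{\mathsf T}\|_{\rm HS}^2=2n+1$. The distance is therefore $O(\sigma^2\sqrt n/\omega^2)=O(\varepsilon/\log n)$. ∎

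### 5.3 The posterior after $N$ queries

We may assume that the algorithm makes exactly $N\ge1$ queries on every instance. We strengthen the oracle so that a query at $(x^j,y^j)$ returns both

$$\zeta_j:=\mu+\sigma\phi(x^j)\qquad\text{and}\qquad H\zeta_j.$$

Let $\mathcal F$ be generated by these answers, the algorithm's internal randomness, and $\xi_1$. Let $\Pi$ be the orthogonal projection onto $\operatorname{span}(\zeta_1,\dots,\zeta_N)$, and let $r\le N$ be its rank.

**Lemma 5.3 (Posterior).** *Given $\mathcal F$, the following hold.*

1. *$\mu$ and $H$ are independent.*
2. *$H\Pi$ is known, and $H(I-\Pi)$ has the law of $H'(I-\Pi)$ for an independent copy $H'$ of $H$.*
3. *$\mu\sim\mathcal N(\hat\mu,vI)$, where $\hat\mu$ lies in the range of $\Pi$ and $\sigma^2/(2N)\le v\le1$.*

*Proof.* Reveal $\zeta_j$ before $H\zeta_j$. Each observation is then a linear function of one of the two independent Gaussian blocks $(\mu,A_1,\dots,A_n)$ and $H$, with coefficients determined by the past. By induction, the posterior is the prior conditioned on the realized linear equations, as if their coefficients had been fixed in advance. This proves the first two items.

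It also shows that $\mu$ has posterior $\mathcal N(\sum_ja_j\zeta_j,vI)$, where $a\in\mathbb R^N$ attains the minimum in

$$v=\min_a\Big\{\Big(1-\sum_ja_j\Big)^2+\sigma^2\Big\|\sum_ja_j\,\psi(x^j)\psi(x^j)^{\mathsf T}\Big\|_{\rm HS}^2\Big\}.$$

The matrix here has rank at most $N$ and trace $s=\sum_ja_j$, so its squared norm is at least $s^2/N$. Minimizing over $s$ gives $v\ge\sigma^2/(N+\sigma^2)\ge\sigma^2/(2N)$. Taking $a=0$ gives $v\le1$. ∎

### 5.4 Detecting the excess covariance

*Proof of Theorem 1.2.* Let $\hat y$ be the second block of the output, and set $z=\hat y+\xi_1-H\mu$.

**Consequence of accuracy.** On an admissible instance, the laws of $\hat y+\xi_1$ and $y_0+\xi_1$ are within $\varepsilon$ in total variation. For $\mathsf{TV}$ and $\mathsf{KL}$, this follows from data processing and Pinsker's inequality. For $W_2$, it follows from $\mathsf{TV}(\mathcal N(y,\frac13I),\mathcal N(y',\frac13I))\le\|y-y'\|$. By Lemmas 5.1 and 5.2, we can therefore construct $(H_0,\xi)\sim\operatorname{law}(H)\otimes\gamma$ on an enlarged probability space so that

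$$\mathbb P\{(H,z)\ne(H_0,\xi)\}\le5\varepsilon/4.\tag{5.3}$$

**The test statistic.** Consider $T:=\|H^{\mathsf T}z\|^2-\|z\|^2$. Write

$$z=p-H\zeta,\qquad p:=\hat y+\xi_1-H\hat\mu,\qquad\zeta:=\mu-\hat\mu.$$

By Lemma 5.3, $p$ is $\mathcal F$-measurable, and $\zeta\sim\mathcal N(0,vI)$ given $(\mathcal F,H)$. With $W=H^{\mathsf T}H$,

$$T=\|H^{\mathsf T}p\|^2-\|p\|^2+\mathcal Q,\qquad\mathcal Q:=-2p^{\mathsf T}(HH^{\mathsf T}-I)H\zeta+\zeta^{\mathsf T}(W^2-W)\zeta.\tag{5.4}$$

We isolate three fluctuation terms:

$$\begin{aligned}
\Xi_0&:=\mathbf 1_{\{\|\xi\|\le2\sqrt n\}}\,\big(\|H_0^{\mathsf T}\xi\|^2-\|\xi\|^2\big),\\
\Xi_1&:=\mathbf 1_{\{\|p\|\le8\sqrt n\}}\,\big(\|(I-\Pi)H^{\mathsf T}p\|^2-\tfrac{n-r}n\|p\|^2\big),\\
\Xi_2&:=\mathbf 1_{\{\|p\|\le8\sqrt n,\ \|H\|_{\rm op}\le3\}}\,\big(\mathcal Q-v\operatorname{tr}(W^2-W)\big).
\end{aligned}$$

Condition on $\xi$, on $\mathcal F$, and on $(\mathcal F,H)$, respectively. Each term is then a centered Gaussian polynomial of degree at most $2$ with variance $O(n)$. Hence $\Xi:=\Xi_0-\Xi_1-\Xi_2$ has mean zero and sub-exponential norm $O(\sqrt n)$.

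**The good event.** Let $\mathcal G$ be the event that

$$(H,z)=(H_0,\xi),\quad\|\xi\|\le2\sqrt n,\quad\|\zeta\|\le2\sqrt n,\quad\|H\|_{\rm op}\le3,\quad\operatorname{tr}(W^2-W)\ge n/2.$$

The three norm bounds fail with exponentially small probability. The trace has mean $n+1$, and its variance is $O(1)$ by the Gaussian Poincaré inequality. Together with (5.3), this gives $\mathbb P(\mathcal G^c)\le3\varepsilon/2\le3/4$.

On $\mathcal G$ we have $\|p\|\le\|z\|+\|H\zeta\|\le8\sqrt n$, so all three indicators equal one. Using (5.4) and $\|H^{\mathsf T}p\|\ge\|(I-\Pi)H^{\mathsf T}p\|$,

$$\Xi_0=T\ge\Xi_1-64N+\Xi_2+\frac{vn}2.$$

Thus $\Xi\ge\sigma^2n/(4N)-64N$ on $\mathcal G$.

**Completing the proof.** Since $\Xi$ is centered and sub-exponential,

$$\Big(\frac{\sigma^2n}{4N}-64N\Big)\,\mathbb P(\mathcal G)\le\mathbb E[\Xi\,\mathbf 1_{\mathcal G}]=-\mathbb E[\Xi\,\mathbf 1_{\mathcal G^c}]\lesssim\sqrt n\,\varepsilon\log\frac e\varepsilon.$$

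It follows that $\sigma^2n/N\lesssim N+\sqrt n\,\varepsilon\log n$. By (5.1) and $\omega^3\lesssim\sqrt n$,

$$N\gtrsim\min\Big\{\sigma\sqrt n,\ \frac{\sigma^2\sqrt n}{\varepsilon\log n}\Big\}\gtrsim\frac{\omega^2}{\log^2n}=\frac{n^{1/4}}{\varepsilon^{1/2}\log^2n}.\qquad∎$$

## Appendix A: Deferred proofs

### A.1 Proof of Lemma 3.3

Let $f=\varsigma'\cdot(\Psi\circ\varsigma)$, so that $\int_{\mathbb R}f=\int_0^1\Psi$. Write $\mathcal R(g):=\eta\sum_{j\in\mathbb Z}g(v_j)-\int_{\mathbb R}g$. Since $\varsigma'(v)\le e^{-|v|}$, the nodes omitted from $w$ contribute $O(Me^{-\ell})$. It suffices to bound $\mathcal R(f)$. For compactly supported $g\in C^\ell$, Poisson summation and $\ell$ integrations by parts give

$$\|\mathcal R(g)\|\le\eta^\ell\,\|g^{(\ell)}\|_{L^1}.\tag{A.1}$$

For real $a$ and complex $z$ with $|z-a|\le1$, the identity $\varsigma'(z)=1/(4\cosh^2(z/2))$ gives $|\varsigma'(z)|\le C_0\varsigma'(a)$. Also, $\varsigma'(a)\le\min\{\varsigma(a),1-\varsigma(a)\}$. Hence, with $r=1/(16C_0\kappa)$, the function $\varsigma$ maps the disc $|z-a|<2r$ into $\mathbb D(\varsigma(a))$.

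Let $\widetilde\Psi$ be the holomorphic approximation on $\mathbb D(\varsigma(a))$, and set $f_a=\varsigma'\cdot(\widetilde\Psi\circ\varsigma)$. On $[a-r,a+r]$, the hypothesis and Cauchy's estimates give

$$\|f-f_a\|\le\xi\,\varsigma',\qquad\|f_a^{(j)}\|\le C_0M\varsigma'(a)\,j!/r^j.$$

Let $\chi$ be the convolution of $\ell+2$ uniform densities on $[-r/(\ell+2),r/(\ell+2)]$. It is a $C^\ell$ probability density supported on $[-r,r]$, and $\|\chi^{(j)}\|_{L^1}\le((\ell+2)/r)^j$ for $j\le\ell$. Put $\chi_a=\chi(\cdot-a)$. By (A.1) and Leibniz's rule,

$$\|\mathcal R(f_a\chi_a)\|\le C_0M\varsigma'(a)\,(3\ell\eta/r)^\ell\le C_0M\varsigma'(a)\,e^{-\ell},$$

provided that $c_0$ in (3.6) is small enough. Therefore

$$\|\mathcal R(f\chi_a)\|\le C_0M\varsigma'(a)\,e^{-\ell}+\xi\,\Big(\eta\sum_j\varsigma'(v_j)\chi_a(v_j)+\int\varsigma'\chi_a\Big).$$

Since $\int\chi_a\,\mathrm da\equiv1$, integrating over $a$ yields $\|\mathcal R(f)\|\le C_0Me^{-\ell}+3\xi$. ∎

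### A.2 Proof of Lemma 3.4

Let $E(g,z)=A(g,z)-\bar A(g)$. For $s\in[0,1]$, set $F_s=\bar A+sE$ and $Y_s=G+F_s(G,Z)$. The laws of $Y_s$ solve the continuity equation with velocity $\mathbb E[E(G,Z)\mid Y_s]$. By [AGS08, Theorem 8.3.1],

$$W_2(\operatorname{law}Y_0,\operatorname{law}Y_1)\le\int_0^1\big\|\mathbb E[E(G,Z)\mid Y_s]\big\|_{L^2}\,\mathrm ds.$$

Fix $s$, and let $m=\mathbb EA(G,Z)$ and $\hat G=Y_s-m$. The map $F_s$ is $\lambda$-Lipschitz with values in $\mathbb R^d$, so the Gaussian Poincaré inequality gives $\|\hat G-G\|_{L^2}\le\lambda\sqrt d$. Hence

$$\|E(G,Z)-E(\hat G,Z)\|_{L^2}\le2\lambda^2\sqrt d.\tag{A.2}$$

For each $g$, the map $E(g,\cdot)$ is $\lambda$-Lipschitz and has mean zero under $\gamma$. Talagrand's inequality $W_2^2(\cdot,\gamma)\le2\,\mathsf{KL}(\cdot\,\|\,\gamma)$ therefore gives

$$\big\|\mathbb E[E(\hat G,Z)\mid\hat G]\big\|_{L^2}^2\le2\lambda^2\,\mathsf I(Z;\hat G),\tag{A.3}$$

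where $\mathsf I$ is mutual information.

For fixed $z$, the map $g\mapsto g+F_s(g,z)-m$ is a diffeomorphism. A change of variables and Gaussian integration by parts yield

$$\mathsf I(Z;\hat G)\le\mathbb E\,\mathsf{KL}(\operatorname{law}(\hat G\mid Z)\,\|\,\gamma)=\mathbb E\big[\tfrac12\|F_s-m\|^2+\operatorname{tr}\nabla_gF_s-\log\det(I+\nabla_gF_s)\big].$$

The last two terms together are at most $d\sum_{j\ge2}\lambda^j/j\le\lambda^2d$. Thus $\mathsf I(Z;\hat G)\le\frac32\lambda^2d$. By (A.2) and (A.3), the velocity has norm at most $(2+\sqrt3)\lambda^2\sqrt d$. ∎

### A.3 Proof of Lemma 5.1

The kernel $\mathcal K$ is the characteristic function of $\Lambda=(\omega/\sqrt n)(\epsilon+\epsilon')$, where $\epsilon,\epsilon'$ are independent uniform sign vectors. For unit vectors $e,\theta_1,\dots,\theta_j$, Hölder's and Khintchine's inequalities give

$$\operatorname{Var}\langle e,\nabla^j\phi(x)[\theta_1,\dots,\theta_j]\rangle=\mathbb E\prod_{i=1}^j\langle\Lambda,\theta_i\rangle^2\le C_j\,(\omega^2/n)^j.\tag{A.4}$$

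Fix $1\le j\le k$, and view the inner product in (A.4) as a Gaussian process indexed by $(x,e,\theta_1,\dots,\theta_j)$. The field $\phi$ has period at most $4\sqrt n$ in each coordinate. We may therefore take the index set to be a subset of $\mathbb R^{(j+2)n}$ of diameter $O(n)$.

By (A.4) for $j$ and $j+1$, the process has standard deviation $O((\omega/\sqrt n)^j)$, and it is Lipschitz into $L^2$ with a constant of the same order. Dudley's entropy bound and Gaussian concentration give

$$\sup_x\|\nabla^j\phi(x)\|_{\rm op}\lesssim(\omega/\sqrt n)^j\sqrt{n\log n}\le\omega\sqrt{\log n}$$

with probability at least $1-e^{-n}$.

Also, $\|H\|_{\rm op}\le3$ except with exponentially small probability. On these events, if $c_1$ is small, all derivatives of $\sigma H\phi$ of orders $1,\dots,k$ have norm at most $1/3$. This gives the required derivative bounds, and the first two conditions in (1.2) with $\kappa=2$.

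Finally, $\|b(0)\|^2$ has the law of $\frac9{16}(1+\sigma^2)\,SS'/n$ for independent $\chi_n^2$ variables $S,S'$. This is at most $2n\le d$ except with exponentially small probability. ∎
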